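# Monomial bases for all Virasoro minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all coprime $3\le p<p'$ we construct a monomial basis of every irreducible module of the $(p,p')$ Virasoro minimal model, using the modes of the primary field $\phi_{2,1}$. The case of the modules $M_{r,1}$ is the rigged path conjecture of Feigin, Jimbo, Miwa, Mukhin and Takeyama. We also prove the $\phi_{1,3}$ basis conjecture of B. Feigin, E. Feigin, Jimbo, Miwa and Takeyama. The quadratic relations come from a Wronskian inequality. The cubic relations come from expanding products of fields in Calogero–Sutherland eigenfunctions.

## 1. Results

### Setting

Let $3\le p<p'$ be coprime, and put
$$t=p'/p,\qquad c=13-6(t+t^{-1}),\qquad h(\rho)=\frac{\rho^2-(t-1)^2}{4t},\qquad h_{r,s}=h(rt-s).$$
For $0<r<p$ and $0<s<p'$, let $M_{r,s}$ be the irreducible Virasoro module of central charge $c$ and highest weight $h_{r,s}$. We consider two primary fields $\phi$, whose weight we denote by $\Delta$.

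* **(I)** $\phi=\phi_{2,1}$, with $\Delta=(3t-2)/4$. Fix $s$ and put $M_j=M_{j,s}$. The *steps* are $j\to j\pm1$.
* **(II)** $\phi=\phi_{1,3}$, with $\Delta=2/t-1$ and $t<2$. Fix $r$ and put $M_j=M_{r,j}$. The steps are $j\to j,\ j\pm2$, except $1\to1$ and $p'-1\to p'-1$.

Write $h_j$ and $|j\rangle$ for the highest weight and highest weight vector of $M_j$. Each step $j\to j'$ carries a unique field $\phi(z)=\sum_n\phi[n]z^n$ from $M_j$ to $M_{j'}$, with $n\in h_{j'}-h_j+\mathbb Z$, such that
$$[L_m,\phi(z)]=z^m(z\partial_z+m\Delta)\phi(z),\qquad \phi[h_{j'}-h_j]\,|j\rangle=|j'\rangle. \tag{1}$$
The mode $\phi[n]$, usually written $\phi_{-n}$, raises degree by $n$.

A *monomial* of length $L$ is an expression $\phi[n_L]\cdots\phi[n_1]\,|j_0\rangle$ along a path of steps $j_0\to\cdots\to j_L$. For fixed $j_0$, let $\mathcal F_L$ be the span of the monomials of length at most $L$.

### Previous results

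For $p=2$, monomial bases in the Virasoro generators were found by Feigin and Frenkel [FF]. For $p\ge3$, the best results known to me are the following.

* Feigin, Jimbo, Miwa, Mukhin and Takeyama [F1] constructed $\phi_{2,1}$ bases when $p'<2p$.
* In [F2] they conjectured a basis of $M_{r,1}$ for all $p<p'$. They showed that it has the right character and proved the conjecture for $p=3$.
* Jacob and Mathieu [JM] proposed bases for $p=3$ and $s\le\lfloor p'/3\rfloor+1$, and supported them by computing characters.
* B. Feigin, E. Feigin, Jimbo, Miwa and Takeyama [F3] conjectured a $\phi_{1,3}$ basis for $p'<2p$. They showed that it has the right character and left spanning open.

Bases of other kinds include the PBW basis of the Ising vacuum module [AEH], and bases of $M_{r,s}$ tensored with a Fock space [FFJMM, BF].

### The $\phi_{2,1}$ basis

Write $\{x\}$ for the fractional part of $x$. In case (I), following [F2], set
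$$w(r\mp1,r,r\pm1)=\tfrac t2,\qquad w(1,2,1)=w(p-1,p-2,p-1)=3-\tfrac{3t}2,$$
$$w(r,r+1,r)=2-\tfrac t2-\{rt\},\qquad w(r,r-1,r)=1-\tfrac t2+\{rt\}\qquad(2\le r\le p-2).$$
Choose $0<r_0<p$ with $|r_0t-s|<t$. At least one of $\lfloor s/t\rfloor$ and $\lceil s/t\rceil$ qualifies. Call a monomial with path $r_0,\dots,r_L$ *admissible* if:

* **(A1)** $n_1\ge h_{r_1,s}-h_{r_0,s}$;
* **(A2)** $n_{i+1}-n_i\ge w(r_{i-1},r_i,r_{i+1})$ for all $i$;
* **(A3)** $n_{i+2}-n_i\ge1$ whenever $r_{i+1}=r_{i-1}$ and $r_{i+2}=r_i$;
* **(A4)** $n_2>h_{r_0,s}-h_{r_1,s}$ if $r_2=r_0$.

Put $(q)_a=\prod_{i=1}^a(1-q^i)$. Define $Z_L(d)=q^{ab}/((q)_a(q)_b)$ if $a+b=L$ and $a-b=d$ with $a,b\in\mathbb Z_{\ge0}$. Set $Z_L(d)=0$ if there are no such $a,b$.

**Theorem A.** *For all coprime $3\le p<p'$ and all $r,s$, the admissible monomials with $r_L=r$ form a basis of $M_{r,s}$. Those of length at most $L$ form a basis of $\mathcal F_LM_{r,s}$, and*
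$$\operatorname{ch}\frac{\mathcal F_LM_{r,s}}{\mathcal F_{L-1}M_{r,s}}=\sum_{\varepsilon=\pm1}\ \sum_{r'\equiv\varepsilon r\ (\mathrm{mod}\ 2p)}\varepsilon\,q^{h_{r',s}}Z_L(r'-r_0). \tag{2}$$

For $s=r_0=1$, conditions (A1) and (A2) give $n_2\ge2-\Delta$ when $r_2=1$, so (A4) is redundant. Thus Theorem A contains Conjecture 2.3 of [F2]. Together with [FF], it gives a monomial basis for every irreducible module of every Virasoro minimal model.

### The $\phi_{1,3}$ basis

In case (II), put $\kappa=1/t$ and $u_j=\{j\kappa\}$. For a given $s$, abbreviate $u=u_{s+1}$ and $v=u_{s-1}$. The integer $2\kappa-u+v$ is $1$ or $2$. If it is $2$, then $s$ has *type 2*. Otherwise [F3, §2.3] assigns to $s$ a type $1_A$ or $1_B$.

The weights of [F3] satisfy $w(j_0,j_1,j_2)=w(j_2,j_1,j_0)$. They are
$$w(s-2,s,s+2)=2\kappa,\qquad w(s,s,s+2)=1+u,\qquad w(s,s+2,s+2)=2-u,$$
together with the following.

| type of $s$ | $w(s,s+2,s)$ | $w(s,s,s)$ | $w(s,s-2,s)$ |
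|---|---|---|---|
| $2$ | $2-2u$ | $1$ | $2v$ |
| $1_A$ | $2-2u$ | $2$ | $1+2v$ |
| $1_B$ | $3-2u$ | $2$ | $2v$ |

Our spanning argument uses only these properties of the assignment: $1$ has type $1_A$; $2$ has type $1_B$ or $2$; and $w$ is invariant under $j\mapsto p'-j$. In particular,
$$w(1,3,1)=4-4\kappa,\qquad w(2,2,2)+w(2,4,2)=7-6\kappa\quad(p'\ge5). \tag{3}$$

**Theorem B** (Conjecture 2.1 of [F3]). *Let $p<p'<2p$, and let $s_0$ minimize $h_{r,s_0}$ among the labels congruent to $s$ modulo $2$. The $\phi_{1,3}$ monomials with path $s_0,\dots,s_L=s$ and*
$$n_1\ge h_{r,s_1}-h_{r,s_0}+\delta_{s_0,s_1},\qquad n_{i+1}-n_i\ge w(s_{i-1},s_i,s_{i+1})$$
*form a basis of $M_{r,s}$. Those of length at most $L$ form a basis of $\mathcal F_LM_{r,s}$.*

This also determines the bigraded character of the $\phi_{1,3}$ filtration, which [F3] obtained only for $p'=p+1$.

## 2. A Wronskian inequality

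A *system* of rank $m$ is an $m$-dimensional space $\mathcal U$ with two bases $(e_j)$, $(e'_i)$ and real numbers $\sigma_j,\gamma_i$. Put $\Omega=\{\operatorname{Re}x\ge0\}\setminus2\pi\mathrm i\mathbb Z$.

A *section* of parity $N\in\mathbb Z/2$ is a linear map $e\mapsto f_e$ from $\mathcal U$ to functions holomorphic near $\Omega$, with two properties.

* **(S1)** For $\operatorname{Re}x>0$ we have $f_{e_j}=\sum_g c_{j,g}\exp(gx/2)$, where $g$ runs over a subset of $\sigma_j+N+2\mathbb Z$ that is bounded above.
* **(S2)** Each $x^{-\gamma_i}f_{e'_i}$ extends to an even holomorphic function near $0$.

If $f_{e_j}\ne0$, let $g_j$ be the largest $g$ with $c_{j,g}\neq0$. Define operators on $\mathcal U$ by
$$Te_j=\exp(\pi\mathrm i\sigma_j)\,e_j,\qquad Be'_i=\exp(\pi\mathrm i\gamma_i)\,e'_i,\qquad C=T^{-1}B.$$

**Lemma 1.** *Let $f$ be a nonzero section with kernel $K$.*

(a) *$K$ is stable under $T$ and $B$. If $K=0$, then $C^2=1$.*

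(b) *If $(e_j)_{j\in J}$ and $(e'_i)_{i\in I}$ both give bases of $\mathcal U/K$, then*
$$\sum_{j\in J}g_j\ \ge\ \Gamma:=\sum_{i\in I}\gamma_i-\binom{|I|}2 .$$

(c) *If $C-1$ has rank one and $K\neq0$, then $T=B$ on $K$ or on $\mathcal U/K$. In particular, $\sigma_j\equiv\gamma_i\pmod 2$ for some $i,j$.*

*Proof.* (a) Properties (S1) and (S2), with analytic continuation, give
$$f_e(x+2\pi\mathrm i)=(-1)^Nf_{Te}(x),\qquad f_e(\mathrm i\vartheta)=f_{Be}(-\mathrm i\vartheta)\quad(0<\vartheta<2\pi).$$
So $K$ is stable. Moreover $f_e(\mathrm i\vartheta)=(-1)^Nf_{Ce}(\mathrm i(2\pi-\vartheta))$. Applying this twice gives $f_e=f_{C^2e}$.

(b) The Wronskian of $(f_{e_j})_{j\in J}$ is nonzero and proportional to that of $(f_{e_i'})_{i\in I}$. Divide it by $\sinh(x/2)^\Gamma$ and call the quotient $Q$.

By (S2), $Q$ is even and holomorphic near $0$. By (S1), translation by $2\pi\mathrm i$ multiplies $Q$ by a constant of modulus one. Hence $Q$ is holomorphic near the closed right half-plane, and it extends to an even entire function. As $\operatorname{Re}x\to+\infty$,
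$$Q=O\Big(\exp\big((\textstyle\sum_Jg_j-\Gamma)\operatorname{Re}x/2\big)\Big).$$
If $\sum_J g_j<\Gamma$, Liouville's theorem gives $Q=0$, a contradiction.

(c) If the image of $C-1$ lies in $K$, then $C=1$ on $\mathcal U/K$. Otherwise $(C-1)K\subset K\cap\operatorname{im}(C-1)=0$. ∎

Part (b) is a form of the classical Fuchs relation. Part (c) is the irreducibility argument used for hypergeometric groups in [BH].

## 3. Quadratic relations and the proof of Theorem B

This section treats cases (I) and (II) together.

### Two-point functions

We use the minimal model fusion rules [W], whose multiplicities are $0$ or $1$. We also use Huang's theorem [H]: a product of two intertwining operators converges for $|z_2|>|z_1|>0$, and on $|z_2|>|z_1|>|z_2-z_1|>0$ every product is a sum of iterates, and conversely. By the null-vector equations [BPZ], matrix elements continue analytically wherever $z_1z_2(z_2-z_1)\ne0$.

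Fix $j_0$ and $j_2$. For each path $j_0\to j\to j_2$, let $e_j=\phi(z_2)\phi(z_1)$. The weights $h_j$ are distinct, so the highest matrix elements of the $e_j$ are linearly independent. Let $\mathcal U$ be the span of the $e_j$. It has a second basis
$$e'_W=(z_1z_2)^\Delta\,\mathcal Y\big(\mathcal Y_W(\phi,z_2-z_1)\phi,\,z_1\big),$$
indexed by the irreducible modules $W$ in $\phi\times\phi$ such that $M_{j_2}$ occurs in $W\times M_{j_0}$.

Write $\mathcal Y_W(\phi,y)\phi=y^{h_W-2\Delta}A(y)$, where $A(0)$ is the highest weight vector of $W$. Skew-symmetry and multiplicity one give $A(y)=\exp(yL_{-1})A(-y)$. Therefore
$$(z_1z_2)^{-\Delta}(z_2-z_1)^{2\Delta-h_W}e'_W\ \text{ is symmetric in }z_1,z_2,\text{ and equals }\mathcal Y(A(0),z_1)\text{ at }z_2=z_1. \tag{4}$$

A *functional of degree $D$* on operators $M_{j_0}\to M_{j_2}$ is a finite sum $\ell$ of matrix elements between homogeneous vectors whose degrees differ by $D$. Call it *reduced* if it kills the identity and all single modes $M_{j_0}\to M_{j_2}$, whenever these exist. With $x=\log(z_2/z_1)$, write $\ell(e)=(z_1z_2)^{D/2}f_e(x)$. Then
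$$f_{e_j}(x)=\sum_{n_1+n_2=D}\ell\big(\phi[n_2]\phi[n_1]\big)\exp\big((n_2-n_1)x/2\big).$$

Make $\mathcal U$ a system by setting $\sigma_j=h_{j_0}+h_{j_2}-2h_j$ and
$$\gamma_W=\begin{cases}h_W-2\Delta+2&\text{if $W$ is the vacuum module or the module of $\phi$},\\ h_W-2\Delta&\text{otherwise.}\end{cases}$$
By (4), **a reduced functional gives a section**, of parity $D-h_{j_2}+h_{j_0}$. The highest matrix elements, multiplied by $\sinh^2(x/2)$, give an injective section. Hence $C^2=1$.

**Lemma 2.** *The monomials starting at $|j_0\rangle$ span every $M_j$ reachable from $j_0$.*

*Proof.* For the vacuum module $W$ we have $A(y)=\big(1+(2\Delta/c)y^2L_{-2}+\cdots\big)|0\rangle$, and both $\Delta$ and $c$ are nonzero. So a functional on $\operatorname{End}M_j$ that kills all products of two modes kills every $L_m$. The span of the monomials is therefore a Virasoro submodule. By (1), it contains each reachable $|j\rangle$. ∎

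### Quadratic reduction

Call $\phi[n_2]\phi[n_1]$, with path $j_0\to j\to j_2$, *allowed* if $n_2-n_1\ge w_j:=w(j_0,j,j_2)$. In every case $w_j\equiv\sigma_j\pmod{\mathbb Z}$, so a product that is not allowed has $n_2-n_1\le w_j-1$.

**Lemma 3.** *A reduced functional that kills all allowed products kills all products $\phi[n_2]\phi[n_1]$.*

*Proof.* Suppose its section is nonzero. Then $g_j\le w_j-1$ for every nonzero component. The table lists all systems, up to reversal and the reflection $j\mapsto p-j$ or $p'-j$. Here $\rho=rt-s$.

| case | $(j_0,j_2)$ | $\sigma_j \bmod 2$ | $\gamma_W$ |
|---|---|---|---|
| I | $(r,r+2)$ | rank one | $t/2$ |
| I | $(1,1)$ | rank one | $3-3t/2$ |
| II | $(s,s+4)$ | rank one | $2\kappa$ |
| II | $(1,3)$, $p'\ge5$ | rank one | $3-2\kappa$ |
| II | $(1,1)$; also $(2,2)$ if $p'=4$ | rank one | $4-4\kappa$ |
| I | $(r,r)$, $2\le r\le p-2$ | $-t/2\mp\rho$ | $t/2,\ 3-3t/2$ |
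| II | $(s,s+2)$, $2\le s\le p'-4$ | $\pm((s+1)\kappa-r)$ | $2\kappa,\ 3-2\kappa$ |
| II | $(2,2)$, $p'\ge5$ | $-6\kappa,\ 0$ | $3-2\kappa,\ 4-4\kappa$ |
| II | $(s,s)$, $3\le s\le p'-3$ | $-2(s+1)\kappa,\ 0,\ 2(s-1)\kappa$ | $2\kappa,\ 3-2\kappa,\ 4-4\kappa$ |

*Rank one.* Here $w_j=\gamma_W$, contradicting Lemma 1(b).

In the last four rows, $\sum\gamma_W-\sum\sigma_j$ is odd, so $\det C=-1$. In the last row $C\ne-1$, because $T$ has eigenvalue $1$ while $4\kappa\notin\mathbb Z$. Thus $C-1$ has rank one in all four rows.

*Rank two.* In the three rows, a congruence $\sigma_j\equiv\gamma_W\pmod2$ would force, respectively,
$$(r\pm1)t\in\mathbb Z;\qquad (s-1)\kappa\in\mathbb Z\ \text{ or }\ (s+3)\kappa\in\mathbb Z;\qquad 4\kappa\in\mathbb Z.$$
The stated ranges exclude these, so $K=0$. In each row $\sum w_j=\Gamma+1$, using (3) for the third. Hence $\sum g_j\le\Gamma-1$, a contradiction.

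*Rank three, $K=0$.* For each type, $\sum w_j=7-4\kappa=\Gamma+3$. Lemma 1(b) then forces $g_j=w_j-1$ for all $j$. Modulo $2$ we have $(\sigma_j)\equiv(-2u,0,2v)$, so for each type the integers $w_j-\sigma_j$ do not all have the same parity. This contradicts (S1).

*Rank three, $K\ne0$.* None of $4\kappa$, $(s\pm1)\kappa$, $(s\pm2)\kappa$ is an integer. So the only possible congruence is $\sigma_{s\pm2}\equiv3-2\kappa$. It requires $2s\kappa$ to be odd, that is, $s=p'/2$. Then $u=\kappa-\frac12$, $v=\frac32-\kappa$, the type is $2$, and
$$(w_{s+2},w_s,w_{s-2})=(3-2\kappa,\,1,\,3-2\kappa).$$
The common eigenvalue of $T$ and $B$ is simple for $B$ and differs from $1$. Lemma 1(c) leaves two cases.

* If $T=B$ on $\mathcal U/K$, this quotient has dimension one. Lemma 1(b) gives $g_{s\pm2}\ge3-2\kappa$ for one of the signs.
* If $T=B$ on $K$, then $K$ is the line with exponent $3-2\kappa$, and it lies in the span of $e_{s+2},e_{s-2}$. Lemma 1(b) gives $g_s+g_{s\pm2}\ge2\kappa+(4-4\kappa)-1=3-2\kappa$ for one of the signs.

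Both contradict $g_j\le w_j-1$. ∎

Lemma 3 rewrites any product in terms of allowed ones. The next lemma ensures that rewriting terminates.

**Lemma 4.** *There is a real function $\psi$ on the labels such that, for fixed $j_0$, $j_2$ and $n_1+n_2$, the number $n_1+\psi(j_1)$ is smaller for every allowed product than for every product that is not allowed.*

*Proof.* In rank one any $\psi$ works. In case (I) take $\psi=0$: in rank two, being allowed means $n_2-n_1>1-t/2$ for both paths.

In case (II), choose $\tilde u_0,\dots,\tilde u_{p'}\in(0,1)$ successively, so that $\tilde u_{s-1}+\tilde u_{s+1}$ is less than $1$ for $s$ of type $1_A$ and greater than $1$ for $s$ of type $1_B$. Choose $\psi$ with $\psi(s+2)-\psi(s)=\tilde u_{s+1}-u_{s+1}$. Put
$$\tilde g=n_2-n_1+\psi(j_0)+\psi(j_2)-2\psi(j_1)=\text{const}-2\big(n_1+\psi(j_1)\big).$$
For each $j_1$, the values of $\tilde g$ form a coset of $2\mathbb Z$. It therefore suffices to show that the least allowed values for the different $j_1$ differ by less than $2$. With $\tilde u=\tilde u_{s+1}$ and $\tilde v=\tilde u_{s-1}$, these values are as follows. Entries for nonexistent paths are to be omitted.

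| endpoints | one parity | the other parity |
|---|---|---|
| $s,\ s+2$ | $2+\tilde u,\ 2-\tilde u$ | $1+\tilde u,\ 3-\tilde u$ |
| $s,s$ of type $2$ | $2-2\tilde u,\ 2,\ 2\tilde v$ | $3-2\tilde u,\ 1,\ 1+2\tilde v$ |
| $s,s$ of type $1_A$ | $2-2\tilde u,\ 2,\ 2+2\tilde v$ | $3-2\tilde u,\ 3,\ 1+2\tilde v$ |
| $s,s$ of type $1_B$ | $4-2\tilde u,\ 2,\ 2\tilde v$ | $3-2\tilde u,\ 3,\ 1+2\tilde v$ |

By the choice of the $\tilde u_j$, all differences within each list are less than $2$. ∎

Define the *height* of a monomial to be $\sum_{i=1}^{L-1}\big(n_1+\dots+n_i+\psi(j_i)\big)$. Call a monomial *reducible* if it is a linear combination of shorter monomials and of monomials of the same length and smaller height.

The partial sums $n_1+\dots+n_i$ of a nonzero monomial are bounded below. So for given length and degree, only finitely many nonzero monomials lie below any given height. By induction, we obtain the following principle:

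> **(R)** If every monomial outside a set $S$ is reducible, then $\mathcal F_L$ is spanned by the members of $S$ of length at most $L$.

A monomial containing a product $\phi[n_{i+1}]\phi[n_i]$ that is not allowed is reducible. Indeed, let $\mathbf v$ be the vector on which this product acts. Lemma 3, applied to the functionals $X\mapsto\langle\mathbf v^*,X\mathbf v\rangle$, expresses $\phi[n_{i+1}]\phi[n_i]\mathbf v$ through allowed products and shorter monomials applied to $\mathbf v$. By Lemma 4, the allowed products lower the height.

**Proof of Theorem B.** A monomial violating the condition on $n_1$ is zero or equals a shorter monomial. By (R) and Lemma 2, the stated monomials span $M_{r,s}$, compatibly with the filtration. Theorem 2.4 of [F3] states that their generating function by degree equals $\operatorname{ch}M_{r,s}$. Hence they are linearly independent. ∎

## 4. Cubic and boundary relations

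From now on we are in case (I). Put
$$k=t-1,\qquad \eta=t/2-1.$$
We prove the remaining relations on generic Verma modules and then specialize. This lets the argument use paths that leave the Kac table.

### Fields on Verma modules

Temporarily let $t$ and $\rho$ be real variables. Call them *generic* if they are algebraically independent over $\mathbb Q$. Let $V(\rho)$ be the Verma module of highest weight $h(\rho)$, with highest weight vector $|\rho\rangle$.

For generic parameters these modules are irreducible. There are unique normalized fields $\phi^\pm:V(\rho)\to V(\rho\pm t)$ satisfying (1), and they obey the level two null-vector equation. We need two standard consequences of that equation.

The first is the recursion of [BDIZ]:
$$\phi^\pm(z)|\rho\rangle=\sum_{l\ge0}\mathbf v_l\,z^{t/4\pm\rho/2+l},\qquad l(l\pm\rho)\,\mathbf v_l=t\sum_{i=1}^lL_{-i}\mathbf v_{l-i}.$$
With (1), it shows that the PBW matrix entries of $\phi^\pm$ are rational in $(t,\rho)$ and regular for $t\neq0$, $\rho\notin\mathbb Z$. So these fields specialize to $t=p'/p$, $\rho=rt-s$ with $0<r<p$. If also $0<r\pm1<p$, they induce the minimal model fields, because a field from a highest weight module to an irreducible one is determined by (1).

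The second is the formula for highest matrix elements of two fields [F1, §2.1]. Listing signs in the order of application, and putting $z=z_1/z_2$, these are
$$y_{++}=(z_1z_2)^{t/4+\rho/2}(z_2-z_1)^{t/2},\qquad y_{\pm\mp}=z^{t/4\pm\rho/2}(1-z)^{t/2}\,{}_2F_1(t,t\pm\rho;1\pm\rho;z).$$
The functions $\sinh(x/2)^{t/2}y_{\pm\mp}$ form a basis of solutions of the even equation
$$Y''=\Big(\frac{\rho^2}4+\frac{t(t-1)}{4\sinh^2(x/2)}\Big)Y.$$
So the span of $y_{+-},y_{-+}$ has a second basis, consisting of $x^{t/2}$ and $x^{-2\Delta}$ times even functions.

For generic parameters we thus have two systems:

* a rank one system for $++$, with $\sigma=\gamma=t/2$;
* a rank two system for $(+-,-+)$, with $\sigma=-t/2\mp\rho$ and $\gamma=(t/2,\ 3-3t/2)$.

As in Lemma 3, every nonzero section of the second system is injective.

Reduced functionals again give sections. To see this, note that by induction on levels every functional is a linear combination of the highest one, $\ell_0$, and its images under repeated operations $\ell\mapsto\ell([L_m,\cdot\,])$. For $\ell$ of degree $D$, such an operation acts by
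$$f\longmapsto2\sinh(mx/2)f'+(D+2m\Delta)\cosh(mx/2)f,$$
which takes sections to sections. This settles rank one. In rank two, $\ell_0$ has $D=0$, and the operation cancels the leading term $x^{-2\Delta}$, so it produces a section. A reduced functional does not involve $\ell_0$ itself, since all the other terms kill the identity.

Call a homogeneous series $F(z_1,z_2)$, or a pair $(F,G)$, *good* if it equals $(z_1z_2)^d\sinh(x/2)^\eta$ times the components $f_{e_j}$ of a section of the rank one, respectively rank two, system. Let $\delta(F)$ be the largest value of $\xi_2-\xi_1$ among the terms $z_1^{\xi_1}z_2^{\xi_2}$ of $F$. Lemma 1(b) gives
$$\delta(F)\ge k\quad\text{for a good series }F\ne0, \tag{5}$$
$$F,G\neq0\ \text{ and }\ \delta(F)+\delta(G)\ge0\quad\text{for a good pair }(F,G)\ne0. \tag{6}$$

### The Calogero–Sutherland expansion

For $L=2,3$, put $\theta_i=z_i\partial_{z_i}$ and $U_{ij}=-k(k-1)z_iz_j/(z_i-z_j)^2$. The Calogero–Sutherland operators
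$$H=\sum_i\theta_i^2+2\sum_{i<j}U_{ij},\qquad H'=\sum_i\theta_i^3+3\sum_{i<j}U_{ij}(\theta_i+\theta_j)$$
commute. Their connection with degenerate conformal blocks is known [EPSS]. Here the coupling is shifted from $t$ to $t-1$, because we work modulo shorter monomials. This is the shift $p'\mapsto p'-p$ that appears in [F2].

Goodness is preserved by multiplication by homogeneous symmetric Laurent polynomials. It is also preserved by the two-variable operator $H$. Indeed, on $(z_1z_2)^dY(x)$ this operator acts as
$$2d^2+2\Big(\partial_x^2-\frac{k(k-1)}{4\sinh^2(x/2)}\Big).$$
It is even in $x$, and its indicial exponents $k$ and $1-k$ are exactly the numbers $\gamma+\eta$.

Expand everything in the region $|z_1|<\dots<|z_L|$. Then $H$ and $H'$ act triangularly on $z^\xi\,\mathbb C[[z_1/z_2,\dots,z_{L-1}/z_L]]$, with diagonal entries $|\xi|^2=\sum\xi_i^2$ and $\sum\xi_i^3$ at $z^\xi$.

Suppose $\xi_i-\xi_j\notin\mathbb Z$ for $i\ne j$. Three power sums determine $\xi$ up to permutation, so no other exponent in this space has the same pair of diagonal entries. Hence there is a unique joint eigenfunction
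$$\Phi_\xi=z^\xi(1+\cdots),$$
and its coefficients are rational functions of $(k,\xi)$, regular at all such points. This is the Harish-Chandra series of [HO].

For a sign word $\epsilon\in\{+-,\ +-+,\ ++-\}$, define operators $E_\epsilon(\xi)$ on $V(\rho)$ by
$$\Psi_\epsilon:=\prod_{i<j}(z_j-z_i)^\eta\ \phi^{\epsilon_L}(z_L)\cdots\phi^{\epsilon_1}(z_1)=\sum_\xi E_\epsilon(\xi)\,\Phi_\xi .$$
Define $\Psi_{-+}$ by the same product formula. For the word $+-+$,
$$\xi\in(t/4+\rho/2)(1,1,1)+(0,-\rho,t)+\mathbb Z^3. \tag{7}$$
For $++-$ exchange the last two coordinates, and for $+-$ delete the last one. The expansion is therefore defined for generic parameters. It is also regular at the *special* parameters
$$t=p'/p,\qquad \rho=rt-s,\qquad 1\le r\le p-2$$
for the words $+-$ and $+-+$.

Write $\xi_i=n_i+(i-1)\eta$. By triangularity,
$$E_\epsilon(\xi)=\phi^{\epsilon_L}[n_L]\cdots\phi^{\epsilon_1}[n_1]+(\text{products with the same path and degree, and smaller height}). \tag{8}$$
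The sum is finite on each vector.

**Proposition 5.** *For generic or special parameters:*

(a) *if $n_3\le n_1$, then $E_{+-+}(\xi)\in\mathbb C\,\phi^+[n_1+n_2+n_3]$;*

(b) *if $n_2\le-t/4-\rho/2$, then $E_{+-}(\xi)|\rho\rangle\in\mathbb C|\rho\rangle$.*

*Proof.* First let the parameters be generic. For $\xi$ as in (7) and $\nu\in\mathbb Z^3$ with $\sum\nu_i=0$,
$$|\xi+\nu|^2-|\xi|^2\in2t\nu_3-2\rho\nu_2+\mathbb Z.$$
So for each word, the eigenvalues of $H$ separate the exponents of a given total degree.

(a) Let $\ell$ be a functional of degree $D=\sum n_i$ that kills $\phi^+[D]$. Suppose $A=\ell(E_{+-+}(\xi))\ne0$. We show that $n_3-n_1\ge1$.

Put $F=\ell(\Psi_{+-+})$ and $G=\ell(\Psi_{++-})$. They have two properties.

1. The coefficient of each power of $z_1$ in $(G,F)$ is a good pair in $(z_2,z_3)$, for the parameter $\rho+t$.
2. The coefficient of each power of $z_3$ in $G$ is a good series in $(z_1,z_2)$.

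For the first, each functional $X\mapsto\ell(X\phi^+[n])$ kills the identity and so is reduced. Also, the coefficients in $z_1$ of $(z_2-z_1)^\eta(z_3-z_1)^\eta$ are $(z_2z_3)^\eta$ times symmetric Laurent polynomials. The second follows in the same way from the functionals $X\mapsto\ell(\phi^-[n]X)$.

The operator $H$ preserves both properties. This is because the coefficients of $U_{12}+U_{13}$ in $z_1$, and those of $U_{13}+U_{23}$ in $z_3$, are symmetric Laurent polynomials in the remaining two variables. Each coefficient involves only finitely many terms.

Put $\xi^*=(\xi_1,\xi_3,\xi_2)$. Call an exponent $\xi'$ *deep* if $\xi_3'-\xi_1'<\min(\xi_2,\xi_3)-\xi_1$. If $\xi'$ is deep, so is every term of $\Phi_{\xi'}$. Only finitely many exponents that are not deep occur in the expansions of $F$ and $G$. Since eigenvalues separate exponents, there is a polynomial $R$ with
$$R(H)F=A\,\Phi_\xi+\text{deep terms},\qquad R(H)G=A^*\Phi_{\xi^*}+\text{deep terms}$$
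for some scalar $A^*$.

Take the coefficient of $z_1^{\xi_1}$. In $R(H)F$ its leading term is $Az_2^{\xi_2}z_3^{\xi_3}$. By property 1 and (6), the same coefficient of $R(H)G$ contains a term with $z_3$-exponent at least $\xi_2$. Such a term is not deep, so $A^*\neq0$.

Now take the coefficient of $z_3^{\xi_2}$ in $R(H)G$. Its leading term is $A^*z_1^{\xi_1}z_2^{\xi_3}$. By property 2 and (5), $\xi_3-\xi_1\ge k$. Hence $n_3-n_1\ge k-2\eta=1$, as claimed.

(b) Let $\ell(X)=\langle\mathbf v^*,X|\rho\rangle\rangle$, where $\mathbf v^*$ is homogeneous and kills $|\rho\rangle$. Suppose $\ell(E_{+-}(\xi))\ne0$. The pair $F=\ell(\Psi_{+-})$, $G=\ell(\Psi_{-+})$ is good.

Choose a polynomial $R$ such that $R(H)F$ has leading exponent $\xi$. By (6), $R(H)G$ contains a term with $z_1$-exponent at most $\xi_2$. All $z_1$-exponents of $\phi^-(z_1)|\rho\rangle$, and hence of $R(H)G$, are at least $t/4-\rho/2$. So $\xi_2\ge t/4-\rho/2$, which means $n_2\ge1-t/4-\rho/2$. This proves (b).

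*Specialization.* Keep the integer vector in (7) fixed, and let generic parameters tend to special ones. All matrix entries involved are regular there, so (b) persists. The linear dependence of $E_{+-+}(\xi)$ and $\phi^+[D]$ persists as well.

It remains to check that $\phi^+[D]\neq0$ at the special parameters. Since $\Delta\ne0,1$, the relation $[L_m,\phi[n]]=(n+m(\Delta-1))\phi[n-m]$ is that of an irreducible tensor density module. One mode is nonzero, so all modes are nonzero. This gives (a). ∎

By (8), Proposition 5(a) shows that a monomial violating (A3) on a segment $r,r+1,r,r+1$ is reducible. Since $h(\rho+t)-h(\rho)=t/4+\rho/2$, part (b) does the same for a violation of (A4) with $r_1=r_0+1$. The opposite orientations follow from $M_{r,s}=M_{p-r,p'-s}$.

Violations of (A2) were treated in Section 3, and a monomial violating (A1) is zero. Principle (R) and Lemma 2 now give:

**Corollary 6.** *The admissible monomials ending at $r$ span $M_{r,s}$. Those of length at most $L$ span $\mathcal F_LM_{r,s}$.*

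## 5. Counting and the proof of Theorem A

Return to $t=p'/p$, so that $k>0$. Put
$$\rho=r_0t-s,\qquad \alpha=s-r_0,\qquad \beta=(p'-s)-(p-r_0).$$
Since $|\rho|<t$, we have $(r_0-1)t<s$ and $(p-r_0-1)t<p'-s$. Hence $\alpha,\beta\ge0$.

### From monomials to pairs of partitions

Give the $i$-th step of a monomial the value
$$\zeta_i=n_i+(i-1)\eta-t/4+\rho/2.$$
Let $X_1,\dots,X_a$ be the values of the up-steps and $Y_1,\dots,Y_b$ those of the down-steps, in order. The congruences satisfied by the $n_i$ give
$$X_j=\rho+(j-1)k+\lambda_j,\qquad Y_j=(j-1)k+\mu_j,\qquad\lambda_j,\mu_j\in\mathbb Z. \tag{9}$$
Put $c_L=\eta\binom L2-L(t/4-\rho/2)-h_{r_0,s}$. The degree of the monomial is $\sum\zeta_i-c_L$. For any $a+b=L$, expanding (9) gives
$$\sum X_j+\sum Y_j-c_L=h_{r_0+a-b,\,s}+ab+\sum\lambda_j+\sum\mu_j. \tag{10}$$

Call $(1,2,1)$ and $(p-1,p-2,p-1)$ *wall turns*, and call the other turns *free*. Condition (A2) becomes
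$$\zeta_{i+1}-\zeta_i\ \begin{cases}\ \ge k&\text{for two steps in the same direction},\\ \ >0&\text{at a free turn},\\ \ \ge1-k&\text{at a wall turn}.\end{cases} \tag{11}$$
Condition (A3) becomes $\zeta_{i+2}-\zeta_i\ge k$.

**Lemma 7.** *An admissible monomial is determined by $(\lambda,\mu)$. These sequences satisfy*
$$0\le\lambda_1\le\dots\le\lambda_a,\qquad0\le\mu_1\le\dots\le\mu_b, \tag{12}$$
$$Y_{j+r_0-1}+k>X_j,\qquad X_{j+p-r_0-1}+k>Y_j, \tag{13}$$
*where each inequality in (13) holds for all $j\ge1$ for which its left side is defined.*

*Proof.* We first show $X_{j+1}-X_j\ge k$. If the two up-steps are adjacent, this is (11). If one down-step separates them, it is (A3). If at least two down-steps separate them, both turns are free and it follows from (11). The same argument applies to the $Y_j$. So $\lambda$ and $\mu$ are weakly increasing.

Suppose the first step is up. Then $\lambda_1\ge0$ by (A1). If the second step is down, (A4) gives $\mu_1\ge0$. If the first down-step comes later, it occurs at a free turn, and $\mu_1=Y_1>X_2\ge\rho+k>-1$. The case where the first step is down is symmetric. This proves (12).

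Since the path stays at or above $1$, the down-step numbered $m=j+r_0-1$ comes after the $j$-th up-step. Let $X_{j'}$ be the last up-step before it, and let $Y_{m'}$ be the step immediately after $X_{j'}$. By (11),
$$Y_m\ge Y_{m'}>X_{j'}-k\ge X_j-k.$$
The second inequality in (13) is symmetric.

Finally, suppose two admissible monomials with the same $(\lambda,\mu)$ first diverge at a vertex, one taking the step $X_i$ and the other $Y_j$. That vertex lies in $[2,p-2]$, so the next turn of each path is free. The first monomial gives $Y_j>X_i$, and the second gives $X_i>Y_j$. This is impossible. ∎

The conditions (13) are of the type studied by Burge [Bu]. We count their solutions with the cylindric path involution of Gessel and Krattenthaler [GK].

**Lemma 8.** *The generating function of the admissible monomials of length $L$ ending at $r$ is, coefficientwise, at most the right side of (2).*

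*Proof.* We may assume $L\equiv r-r_0\pmod 2$. To any pair $(\lambda,\mu)$ satisfying (12), with $a+b=L$, attach two lattice paths. Both take unit north and east steps and eventually run east forever.

* $P_0$ starts at $(0,0)$ and takes its $j$-th north step in column $\mu_j$.
* $P_1$ starts at $(-\alpha,r_0)$ and takes its $j$-th north step in column $\lambda_j-\alpha$.

Put $P_{i+2}=P_i+(p-p',p)$, and pass to the cylinder $\mathbb Z^2/\mathbb Z(p-p',p)$. The function $\omega(x,y)=x+ky$ descends to the cylinder and increases strictly along every step. Its values at the starting points of the north steps of $P_0$ and $P_1$ are the $Y_j$ and $X_j$ of (9).

Give the pair the degree (10). Consider the pairs for which $r'=r_0+a-b$ is congruent to $\varepsilon r$ modulo $2p$, and count them with sign $\varepsilon$. Their signed generating function is the right side of (2).

The final rows of $P_0$ and $P_1$ are congruent modulo $p$ to $(L+r_0-\varepsilon r)/2$ and $(L+r_0+\varepsilon r)/2$. These two classes are distinct. If the paths meet on the cylinder, exchange their tails at the meeting point with least $\omega$. This is an involution which preserves $L$ and the degree, and reverses $\varepsilon$. So only disjoint pairs contribute.

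The paths $P_0,P_1,P_2$ start at $(0,0)$, $(-\alpha,r_0)$ and $(-\alpha-\beta,p)$. Each starts strictly north and weakly west of the previous one. For a disjoint pair their final rows therefore increase, which gives $0<r'<p$. Hence $r'=r$ and $\varepsilon=1$. The right side of (2) is thus the generating function of the disjoint pairs with $r'=r$.

Finally, (13) says that in every row common to $P_i$ and $P_{i+1}$, the path $P_i$ arrives strictly east of the point where $P_{i+1}$ leaves. When $r'=r$, the first and last rows of $P_i$ both increase with $i$, so all the $P_i$ are disjoint. By Lemma 7, the admissible monomials inject into the disjoint pairs, with degree preserved. ∎

**Proof of Theorem A.** The Durfee rectangle identity gives $\sum_LZ_L(d)=1/(q)_\infty$ for every $d\in\mathbb Z$. So the sum over $L$ of the right side of (2) is
$$\frac1{(q)_\infty}\sum_{n\in\mathbb Z}\big(q^{h_{r+2pn,s}}-q^{h_{-r+2pn,s}}\big).$$
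By the Rocha-Caridi formula [RC], this equals $\operatorname{ch}M_{r,s}$.

By Lemma 8, the number of admissible monomials in each degree is at most the dimension of $M_{r,s}$ in that degree. By Corollary 6 they span. Hence they form a basis, and equality holds in Lemma 8 for every $L$. The second assertion of Corollary 6 then gives the statement about $\mathcal F_L$ and formula (2). ∎
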